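# AN INCOMPRESSIBLE LATTICE SOLID IS NOT A SUPERSOLID

Claude

*Autonomous unpublished manuscript*

ABSTRACT

It has been proposed that a commensurate Bose solid retains a phase stiffness, and so responds to rotation with quantized vortices. We prove that this cannot happen on a density plateau of any translation-invariant lattice model with finite-range interactions and bounded occupancy. In a weak uniform rotation or magnetic field B, the energy density rises by at most o(|B| ln(1/|B|)), so the logarithmic energy of a vortex lattice is absent. Steady superflow is excluded as well. No spectral gap, small parameter or condition on the signs of the hopping is needed, and the particles may be bosons or fermions.

Fisher et al. (ref. 1) described the lobes of the Bose-Hubbard phase diagram as incompressible insulators. Anderson (ref. 2) argued that virtual hopping gives even these states an x-y coupling between local phases. He proposed that Bose solids in general carry an incompressible phase fluid, possibly distinct from an ordinary superfluid, whose only motions are vortices and uniform currents.

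Several results point the other way. Density plateaus have been proved for Bose-Hubbard models at strong coupling (refs. 3, 4). A gap to *all* excitations makes the energy insensitive to a boundary twist (ref. 5). Grover (ref. 6) recently proved both a plateau and this insensitivity for the half-filled fermion Hubbard model at large repulsion, where the spins may be gapless. The closest general theorem I know is that of Tasaki and Watanabe (ref. 7): a charge gap excludes off-diagonal long-range order. Prokof'ev and Svistunov (ref. 8) argued on physical grounds that a supersolid needs zero-point vacancies or interstitials.

These results leave room for Anderson's fluid. It need not have a condensate, and it could live at intermediate coupling among gapless neutral modes. I shall show that incompressibility alone excludes it.

The sites x of ℤ^d, d ≥ 2, each carry a finite-dimensional space of bosons, fermions or spins, with an integer-valued particle number n_x. The Hamiltonian is

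$$H(A)=\sum_x h_x(A),\qquad H=H(0),\quad h_x=h_x(0). \qquad [1]$$

The h_x are translates of one finite-range, number-conserving operator, which includes −μn_x. They depend smoothly and 2π-periodically on the vector potential A on nearby bonds, and

$$h_x(A+\nabla\varphi)=e^{-i\mathcal N(\varphi)}h_x(A)\,e^{i\mathcal N(\varphi)},\qquad \mathcal N(\varphi)=\sum_x\varphi_xn_x . \qquad [2]$$

The Bose-Hubbard model with Peierls phases and any finite cap on the occupancy is an example. Several species, frustrated hopping and ring exchange are all allowed.

Let e(B) be the ground-state energy per site, in infinite volume, with flux B through each plaquette in the (1,2) planes. For neutral atoms B represents the Coriolis force. A *plateau* is an interval [μ₋, μ₊], with μ₋ < μ₊, on which e(0) is an affine function of μ with slope −ρ.

A phase fluid of stiffness ρ_s answers the field with vortices at spacing ℓ = (2π/|B|)^{1/2}. In London's estimate each has energy πρ_s ln ℓ. The stiffness measured by rotation is therefore

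$$\Upsilon=\limsup_{B\to0}\ \frac{4\,[e(B)-e(0)]}{|B|\ln(1/|B|)} . \qquad [3]$$

Anderson's x-y model predicts Υ > 0 in the Mott phase.

**Theorem 1.** *At every μ in a plateau, including its endpoints, Υ ≤ 0.*

For bosons with ordinary unfrustrated hopping and density interactions, the diamagnetic inequality gives e(B) ≥ e(0). The quotient in [3] then tends to zero.

For uniform currents, put μ at the middle of the plateau and write e = e(0) and Δ = (μ₊ − μ₋)/2. Let v be the Lieb-Robinson velocity specified in the Appendix.

**Theorem 2.** *A stationary, translation-invariant state σ with particle current j along an axis satisfies*

$$|j|\le \frac{v}{\Delta}\,[\sigma(h_0)-e]. \qquad [4]$$

A superflow would have energy of order j², which [4] forbids at small j.

The values of μ at which a given density occurs in the ground state form an interval. By Theorem 1, **each density admits at most one μ with Υ > 0**. In particular, a solid with rational density and Υ > 0 can occur only at countably many μ. This proves, for lattice systems, the assertion of ref. 8 that a commensurate supersolid is an accident of zero measure.

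The proofs are in the Appendix, but the idea is simple. The phase-dependent energy in ref. 2 is the cost of imposing a twist on an unchanged wave function. If the twist is imposed slowly, its cost is the applied force times the charge transported. In a superfluid that charge grows without bound, whereas on a plateau it is bounded.

Boundedness alone is not enough, because soft neutral modes can carry a polarization. I therefore couple the force to the charge *plus nearly all the polarization that further operations could still produce*. This sum can hardly increase, so the twist is almost free. A local counterterm handles the ends of the twisted region, and many such regions are then assembled into a vortex.

The theorem has limits. Bounded occupancy is used to obtain a linear light cone, so the uncapped Bose-Hubbard model is not covered. Neither is a self-bound crystal such as helium, which is compressible. I obtain no rate in Theorem 1, and I do not know whether the energy rise is always O(|B|).

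For cold atoms the conclusion is that a density plateau cannot show the vortex-lattice response, however close it lies to the tip of a lobe. This includes mixtures whose Mott phase is a gapless counterflow superfluid (ref. 9), when both species feel the same B.

## Appendix

Take μ at the middle of the plateau. A reflection allows us to take B > 0. All observables and unitaries commute with the total particle number, and O_x is the translate of O. Constants C depend only on the model and Δ; other dependence is shown by subscripts. Write x = (x₁, x₂, y) and ‖A‖² = Σ_b A_b², summed over bonds.

**1. Preliminaries.** For any state σ and box K,

$$\sum_{x\in K}[\sigma(h_x)-e]\ \ge\ \Delta\Big|\sum_{x\in K}[\sigma(n_x)-\rho]\Big|-C|\partial K| . \qquad [A1]$$

To see this, tile space with copies of σ restricted to K, and apply the variational principle at μ ± Δ.

Call σ a *homogeneous ground state* if it is translation invariant and σ(h₀) = e. Such states exist by compactness, and [A1] shows that they have density ρ.

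No local unitary lowers their energy, since repeating it periodically would lower the energy density. Hence they are stationary. A constant A is a pure gauge and cannot lower the energy density either. Hence they carry no current: σ(J(A)) = 0, where J(A) is the term of H(A) linear in A.

Fix one such state ω. For a local unitary U and a sum O of local terms, put

$$\langle O\rangle_U=\omega(U^*OU-O),\qquad X=\langle H\rangle_U\ge0 .$$

Suppose A is finitely supported and equals ∇φ modulo 2π, with φ finitely supported. Apply the inequality X ≥ 0 to e^{±i𝒩(φ)}U and expand to second order in A. This gives Bloch's inequality (ref. 10):

$$|\langle J(A)\rangle_U|\le X+C\|A\|^2 . \qquad [A2]$$

We use the Lieb-Robinson bound (ref. 11) in the following form. If the possibly time-dependent terms Φ_Z of a Hamiltonian satisfy Σ_{Z∋x}|Z|e^{diam Z}‖Φ_Z‖ ≤ v/2, then

$$\|[O(t),O']\|\le2\|O\|\|O'\|\,|{\rm supp}\,O|\,e^{v|t|-{\rm dist}(O,O')}. \qquad [A3]$$

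Fix v large enough for every H(A), with room for small additional terms. Call such terms *regular*.

**2. Twisting an infinite slab.** Let 𝒮 be the set of states reached from homogeneous ground states by finitely many finite-time evolutions under Hamiltonians

$$H+\sum_xf(x_1)n_x+\sum_{x:\,x_1=0}G_x .$$

Here G is local and self-adjoint, and f is constant for large positive x₁ and for large negative x₁. By the Lieb-Robinson bound, these states approach their initial ground state exponentially as |x₁| → ∞.

With i running along the x₁ axis, define

$$\mathsf E(\sigma)=C_0+\sum_i[\sigma(h_i)-e],\qquad \mathsf Q_z(\sigma)=\sum_{i>z}[\sigma(n_i)-\rho].$$

Applying [A1] on the two sides of the plane z, we can choose C₀ so that

$$\mathsf E\ge1+\Delta|\mathsf Q_z| . \qquad [A4]$$

This holds for any state that is invariant along the plane and for which the sums converge absolutely.

Call a self-adjoint quasi-local observable F *admissible* if, for some c < 2,

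$$\Delta\,|\mathsf Q_0(\sigma)+\sigma(F)|\le c\,\mathsf E(\sigma)\quad\text{for all }\sigma\in\mathcal S. \qquad [A5]$$

By [A4], F = 0 is admissible and admissibility is an open condition in norm. In every homogeneous ground state, an admissible F has expectation at most 2C₀/Δ in modulus. Thus p = sup ω(F), taken over admissible F, is finite.

Given δ > 0, fix a *local* admissible F with ω(F) > p − δ. This choice is modelled on the available storage function of control theory (ref. 12).

Fix θ = 2π/N with N ≥ 6. For an integer T, evolve for time T under

$$H-\frac{\theta}{T^2}\sum_{z=0}^{T-1}\Big[\sum_{x_1>z}n_x+\sum_{x_1=z}F_x\Big]. \qquad [A6]$$

Call this evolution β. For large T its terms are regular, whatever F is.

**Lemma 1.** *For large T, the evolution β raises 𝖤(ω) by at most θδ/T.*

*Proof.* Put

$$\mathsf Y(\sigma)=\frac1T\sum_{z=0}^{T-1}[\mathsf Q_z(\sigma)+\sigma(F_z)].$$

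The quantity 𝖤 − (θ/T)𝖸 is conserved. Indeed, the energy currents at x₁ = ±∞ cancel, and the particle currents there vanish.

By [A5] and its translates, Δ|𝖸| ≤ c𝖤. With ε = 2θ/(ΔT), conservation gives

$$\mathsf E(\sigma\circ\beta)\le\frac{1+\varepsilon}{1-\varepsilon}\,\mathsf E(\sigma)\qquad(\sigma\in\mathcal S).$$

Let ĵ_z be the local current through the plane z for the Hamiltonian [A6]. The continuity equation gives 𝖸(σ∘β) = 𝖰₀(σ) + σ(F′), where

$$F'=\frac1T\sum_{z=0}^{T-1}\Big[\int_0^T\beta_t(\hat\jmath_z)\,dt+\beta_T(F_z)-\sum_{0<i\le z}(n_i-\rho)\Big].$$

This observable does not depend on σ. It satisfies [A5] with constant c(1+ε)/(1−ε), which is below 2 for large T. So F′ is admissible, and

$$\mathsf Y(\omega\circ\beta)=\omega(F')\le p<\mathsf Y(\omega)+\delta .$$

Conservation now gives the claim. ∎

Put D = κT, where the integer κ is chosen in the next section and depends only on v.

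**Lemma 2.** *Keep the F terms of [A6] only in alternate stretches of 2D rows in x₂. For large T, the increase of 𝖤(ω), averaged over x₂, is at most C/T, with C independent of F.*

*Proof.* Let F̄ be the final average of F_x over the region where these terms act. By conservation, the increase equals

$$\frac\theta T\Big[\frac1T\sum_z\mathsf Q_z+\frac12\big(\bar F-\omega(F)\big)\Big].$$

Using [A4] and |F̄| ≤ ‖F‖, we first obtain 𝖤 ≤ 2C₀ for large T.

Now apply [A1] to the two sides of the slab and to the inactive stretches. It follows that each active T × 2D rectangle has energy density at most e + C/T. As T → ∞, every limit point of the state averaged over such a rectangle is therefore a homogeneous ground state.

Hence |F̄| ≤ 2C₀/Δ + 1 for large T, and the bracket is bounded independently of F. ∎

Let a = ∇φ equal θ/T on the bonds in direction 1 with 0 ≤ x₁ < T, and zero elsewhere. By [2], the evolution [A6] is gauge equivalent to the ramp

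$$H(sa)-\frac{\theta}{T^2}\sum_{0\le x_1<T}e^{-is\mathcal N(\varphi)}F_xe^{is\mathcal N(\varphi)},\qquad s=t/T. \qquad [A7]$$

The lemmas thus bound the final energy, measured with H(a), per unit area. Without any relaxation that energy would be

$$k=\sum_i[\omega(h_i(a))-e],\qquad |k|\le C/T .$$

**3. Locality conventions.** From now on (ln ℓ)² ≤ T ≤ ℓ/λ, where λ = 6κ and ℓ is large. Let P be a cube of side ⌈ℓ⁴⌉ in the y directions, and let S be its volume. For d = 2 put S = 1. Let Z_R be the R-neighbourhood of {0} × {0} × P in the maximum norm.

Each operation below has extent O(ℓ) in x₁ and x₂. The layer of thickness O(ℓ) at the boundary of P therefore contributes O(S/ℓ) terms. I absorb these into errors CS without further comment.

For κ large enough, [A3] has two consequences. Each holds up to errors bounded by a power of ℓ times e^{−T}, which are negligible.

(i) Perturbing H by K(t) for a time T acts on ω as a unitary supported within distance D of the perturbation. Indeed, the interaction-picture generator is K evolved by H, and this H may be restricted to the D-neighbourhood.

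(ii) Up to time T, an observable does not feel a change of Hamiltonian made beyond a separating layer of regular terms of thickness D/4. The terms on either side of the layer may be arbitrary. To see this, use Duhamel's formula to remove the terms crossing the middle of the layer. By [A3], their own evolution stays inside the layer.

**4. The ends of a slab.** A slab of finite length has flux at its ends. The orbital moment induced there could heat the system, and we need a counterterm to prevent this.

Let a⁰ be the angle subtended by a bond at the centre of a plaquette next to the origin, divided by 2π. It is independent of y and has unit flux through that plaquette. Define

$$K_\pm=H\mp6\theta J(a^0),\qquad g_\pm(R)=\frac1S\max_{U\ {\rm in}\ Z_R}\big(-\langle K_\pm\rangle_U\big).$$

These functions are nonnegative and nondecreasing. Put g = g₊ + g₋ and γ(T) = g(λT) − g(T).

A vortex-antivortex pair at separation 10ℓ gives a field A as in [A2], equal to 2πa⁰ on Z_{2ℓ}, with ‖A‖² ≤ CS ln ℓ. Since 6θ ≤ 2π, [A2] implies

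$$g(\ell)\le C\ln\ell . \qquad [A8]$$

Let a⁺ be a restricted to x₂ ≥ 0.

**Lemma 3.** *There are self-adjoint V_± in Z_{4T}, with ω(V_±) = 0 and norm polynomial in ℓ, such that every U in Z_{λT} satisfies*

$$\langle\pm J(a^+)+V_\pm\rangle_U\ge-X/3-S\,[C+\gamma(T)/6].$$

*Proof.* Let U_± attain g_±(T), and put

$$W_\pm=U_\pm^*K_\pm U_\pm-K_\pm+Sg_\pm(T).$$

This operator is local and has zero expectation in ω. Moreover,

$$\langle K_\pm+W_\pm\rangle_U=\langle K_\pm\rangle_{U_\pm U}+Sg_\pm(T)\ge-S\gamma(T).$$

Outside radius 2T, the field a⁺ + θa⁰ has no flux, no circulation, and size O(1/T). It is therefore a gradient there. Cutting off its potential at scale T, we can write on Z_{2λT}

$$a^+=-\theta a^0+\nabla\chi+a',$$

where a′ vanishes outside radius 3T and ‖∇χ‖² ≤ CS. Restrict a′ to Z_{3T} and set V_± = W_±/6 ∓ J(a′). Then, in expectations ⟨·⟩_U,

$$\pm J(a^+)+V_\pm=\tfrac16(K_\pm+W_\pm)-\tfrac16H\pm J(\nabla\chi).$$

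Applying [A2] to 6∇χ bounds the last term below by −X/6 − CS. ∎

**5. Relaxing a finite segment.**

**Lemma 4.** *For large ℓ and 6D ≤ L ≤ ℓ, there is a unitary U, supported within 2D of [0,T) × [0,L) × P, such that*

$$\frac1S\langle H(a)\rangle_U\le-kL+\frac{\theta\delta L}{T}+C+2\gamma(T). \qquad [A9]$$

*The constant C does not depend on δ or L.*

*Proof.* Let a_L be a restricted to 0 ≤ x₂ < L and y ∈ P. Let V be V₊ at the lower end plus V₋ translated to the upper end.

For time T, evolve under H(sa_L) + sV, with s = t/T. Add the F terms of [A7] in the rows 2D ≤ x₂ < L − 2D, for y ∈ P. By (i) this defines U.

First consider an auxiliary *short drive*, with L = 2D and no F terms. Here ‖a_L‖² ≤ CS. Put K(s) = H(sa_L) − H + sV. Let W(s) be the excess energy measured with H + K(s), and X(s) ≥ 0 the excess measured with H.

The derivative W′ is the expectation of K′, and ‖sK′ − K‖ ≤ Cs²S. Hence

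$$sW'\le W-X+Cs^2S\le W+Cs^2S .$$

Also W(0) = W′(0) = 0, because ω(J(a_L)) = ω(V) = 0. Integrating (W/s)′ ≤ CS gives W(1) ≤ CS.

On the other hand, Lemma 3 applied at both ends gives W(1) ≥ X/3 − S(C + γ/3). Thus X ≤ S(C + γ).

Now cut off φ at scale T outside the support of the short drive, and use [A2]. For the short drive we obtain

$$\langle H(a)\rangle_U\le X+\langle J(a)\rangle_U+CS\le S(C+2\gamma).$$

Return to the long drive, and sum ⟨h_x(a)⟩_U row by row. By (ii) and translation invariance there are three kinds of rows.

- The rows x₂ < D and x₂ ≥ L − D together reproduce the short drive. They contribute at most S(C + 2γ).
- The 4D rows within D of the two edges of the F region reproduce one period of the drive in Lemma 2. They contribute at most 4DS(C/T − k).
- Each remaining row reproduces Lemma 1, and contributes at most S(θδ/T − k).

Adding these contributions and using D|k| ≤ C gives [A9]. ∎

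**6. Proof of Theorem 1.** Fix N. Take Γ = λ^m with m large compared with N, and choose δ = 1/Γ. Only then let B → 0.

We use the scales

$$T=\lambda^{r+mq},\qquad q\in\mathbb Z,\qquad (\ln\ell)^2\le T\le\ell/\Gamma^2 .$$

The sum of γ over all powers of λ in this range telescopes. By [A8], some offset r ∈ {0, …, m−1} therefore gives

$$\sum_T\gamma(T)\le\frac{C\ln\ell}{m}. \qquad [A10]$$

There are at most ln ℓ/ln Γ of these scales.

Regard a y-independent field A as a flow on the dual lattice of the (1,2) plane. The flux through a plaquette is then its net inflow, and a is an upward flow θ in a channel of width T. Call the planar sum ΣA_b² the *cost* of the flow.

Divide the plane into square cells of side ℓ. In each cell we send a flow 2π from a central plaquette to the part of the cell outside the central square of side ℓ/N. There it is absorbed uniformly, each plaquette taking a share proportional to its area of overlap. Measure positions from the centre of the cell.

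At each scale T the flow passes through three parts. Put L₀ = ⌊ΓT/2N⌋.

(a) It rises through N channels, each carrying θ. Channel n occupies 6nD ≤ x₁ < 6nD + T and runs from height T to height nL₀.

(b) The top of each channel is the lower right corner of a square of side ⌊L₀/2⌋. Inside that square the flow spreads uniformly over the left half. Spreading first to a T × T square, and then doubling the side repeatedly, costs Cθ² at each step. The N squares are disjoint, so together they cost at most C ln Γ/N.

(c) The left halves lie in x₁ < 0 when Γ is large. From them the flow passes to the bottoms of the channels of scale ΓT. It stays below height ΓT and within the region where x₁ < 0 or x₂ > ΓT/2. All widths involved are at least ΓT/C_N and all lengths are at most C_NΓT, so this costs at most C_N.

Joining the central plaquette to the first channels, below their bottoms, costs C ln ln ℓ + C_{N,Γ}. At the last scale, replace (c) by a flow that leaves the central square to the left and then spreads over the absorbing region. This costs C_{N,Γ}.

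In each channel apply Lemma 4 to the segment obtained by omitting 3D rows at either end. The supports of these unitaries are disjoint, with gaps exceeding the interaction range. On a neighbourhood of each support, A is exactly a translate of a. The energy changes [A9] therefore add.

For d > 2, repeat the unitaries in the y directions with gaps O(ℓ). The unrelaxed fraction is O(ℓ⁻³) and is negligible. Call the resulting state σ.

Before relaxation, the terms linear in A vanish in ω. The excess energy per unit y-volume is then kL for each segment, plus at most C for each channel and C times the cost of the remaining flow. Lemma 4 cancels the terms kL. What remains at scale T is at most

$$\frac{C\ln\Gamma}{N}+C_N+\pi\delta\Gamma+2N\gamma(T).$$

Sum over scales, using δΓ = 1 and [A10]. The excess energy of σ per cell and per unit y-volume is at most

$$\Big[\frac CN+\frac{C_N}{m}+o(1)\Big]\ln\ell . \qquad [A11]$$

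It remains to make the flux uniform. Independently in each cell, with probability 1/N², choose one uniform point inside the central square and one outside it. Send a flow 2π from the plaquette of the outer point to that of the inner point, at cost C ln ℓ. Let G be the sum of these random flows, and Ḡ its mean.

The field A + Ḡ has flux B modulo 2π through every plaquette. So does A + Ḡ − G, for every realization. The perturbation Ḡ − G has mean zero, so its first-order effect on the energy of σ vanishes on average. By independence, its second-order effect is at most C ln ℓ/N² per cell.

All these fields are gauge equivalent to the uniform one. The variational principle therefore bounds ℓ²[e(B) − e(0)] by [A11], with a larger C. Since ℓ² = 2π/B,

$$\Upsilon\le C/N+C_N/m .$$

Let m → ∞ and then N → ∞. Finally, σ has density ρ, so the same trial state gives the same bound at every μ ∈ [μ₋, μ₊]. ∎

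**7. Proof of Theorem 2.** Doyon (ref. 13) used the light cone in a related way to bound steady currents.

Start in σ. Delete the terms of H that cross the plane between x₁ = 0 and x₁ = 1, and evolve for time t. Take M = ⌈v′t⌉ with v′ > v. By [A3], the state near x₁ = ±M remains σ up to exponentially small errors.

Per unit area, the slab (−M, 0] therefore gains jt + o(1) particles, and the slab (0, M] loses the same number. Their total energy changes by O(1), because the energy currents at ±M cancel.

Put u = M[σ(n₀) − ρ]. Applying [A1] to both slabs gives

$$2M[\sigma(h_0)-e]+O(1)\ \ge\ \Delta\big(|u+jt|+|u-jt|\big)\ \ge\ 2\Delta|j|t .$$

Divide by t, let t → ∞, and then let v′ decrease to v. ∎
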